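\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[On higher Massey products of Sasakian manifolds]
{On higher Massey products of Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Fern\'andez, Mu\~noz and Tralle proved that Massey products of length at least
four vanish on compact Sasakian manifolds. We give a short proof from the same two
geometric inputs, Tievsky's model and the basic hard Lefschetz theorem. Elements of the
model are polynomials in a variable $y$ with $y^2=0$. The leading terms of any defining
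system form a defining system, whose cocycle is divisible by $y^2$.

We also show that the companion result on $a$-Massey products needs no Lefschetz
hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns a restriction on the real homotopy type of Sasakian manifolds. Compact
K\"ahler manifolds are formal \cite{DGMS}, so their Massey products vanish. Boyer and
Galicki asked in \cite[Chapter 7]{BG} whether Massey products also obstruct Sasakian
structures. Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} answered the question.
Triple products can be non-zero, even on simply connected Sasakian manifolds, but longer
ones cannot. The latter is their main theorem \cite[Theorem 4.4]{BFMT}, and we reprove it
as Theorem \ref{thm:main}:

{\it On a compact Sasakian manifold, every defined Massey product
$\la a_1,\dots,a_m\ra$ of real cohomology classes, with $m\geq 4$, contains zero.}

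The proof in \cite{BFMT} takes place in Tievsky's model $A\oplus yA$, where $A$ is the
basic cohomology and $y^2=0$. It uses the hard Lefschetz theorem to represent each class
in $A$ or in $yA$. We keep this starting point. Their argument then
\begin{enumerate}
\item adjusts a defining system to the chosen representatives, using \cite{BT};
\item shows by a dimension count that at most one $a_i$ lies above the middle degree;
\item writes down a new system in each of the two resulting cases;
\item splits the defining equations into pairs, to be checked for each new system.
\end{enumerate}

We replace these four steps by one operation, which is to take leading terms in $y$.
Leading terms multiply, so the defining equations are inherited and need no separate
check. The cocycle of the new system is divisible by $y^{m-2}$, and so it is zero for
$m\geq 4$. The system obtained in this way is the one found by hand in \cite{BFMT}. Our
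contribution is the uniform reason why it works.

Counting weights is an established way to make long Massey products vanish. It goes back
to Morgan \cite{Morgan}; see also \cite[Section 7]{CH} and \cite[Lemma 5.5]{Cirici}. Such
a count applies to defining systems that are homogeneous for the weight, and the issue
here is to produce one. Passing to leading terms, itself a standard device, does this
because the model has only two weights.

There are several related results. Stelzig and Wilson \cite[Corollary 5.12]{SW} have a
version of the theorem for Vaisman manifolds, with one degree excluded. Zhou \cite{Zhou}
showed that extending a formal algebra by an odd generator gives an algebra with a minimal
$A_\infty$-model having only $m_2$ and $m_3$. This alone does not imply the theorem, since
without a Lefschetz hypothesis such an extension can have non-zero higher Massey products
\cite[Remark 4.6]{BFMT}. Suciu \cite[Theorem 11.18]{Suciu} obtains the vanishing of
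products of length at least four for pure classes in Hirsch extensions. We have seen only
a summary of that result and not its proof, so our step-by-step comparison is with
\cite{BFMT}.

Section \ref{sec:massey} fixes the definitions. Section \ref{sec:sasakian} contains the
proof, followed by a short proof of the companion result
\cite[Propositions 4.7 and 4.8]{BFMT}, which is our Proposition \ref{prop:a-massey}:

{\it On a compact Sasakian manifold, every defined $a$-Massey product of order at least
three contains zero.}

\section{Models and Massey products}\label{sec:massey}

A DGA is a graded commutative differential algebra over $\RR$. For an element $u$ of
degree $|u|$ we put $\overline{u}=(-1)^{|u|}u$. A morphism of DGAs is a
\emph{quasi-isomorphism} if it is bijective on cohomology. A \emph{model} of a manifold
$M$ is a DGA joined to the de Rham algebra $\Omega^*(M)$ by a chain of
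quasi-isomorphisms.

Let $a_1,\dots,a_m$, with $m\geq 3$, be cohomology classes of a DGA. A \emph{defining
system} for them consists of elements $a_{i,j}$ of degree $|a_i|+\dots+|a_j|-(j-i)$,
for $1\leq i\leq j\leq m$ and $(i,j)\neq(1,m)$. Each $a_{i,i}$ is required to be a cocycle
representing $a_i$, and
\begin{equation}\label{eqn:system}
 d\,a_{i,j}=\sum_{k=i}^{j-1}\overline{a_{i,k}}\,a_{k+1,j}\qquad\text{for } i<j.
\end{equation}
The \emph{cocycle} of the system is $\sum_{k=1}^{m-1}\overline{a_{1,k}}\,a_{k+1,m}$. The
\emph{Massey product} $\la a_1,\dots,a_m\ra$ is the set of classes of the cocycles of all
defining systems.

We also need the $a$-Massey products of \cite{CFM}. Let $a,c_1,\dots,c_m$ be cocycles,
with $|a|$ even. The \emph{$a$-Massey product} $\la a;c_1,\dots,c_m\ra$, of order $m$, is
the set of classes of the cocycles
\begin{equation}\label{eqn:a-massey}
 \sum_{i=1}^m \overline{\zeta_1}\cdots\overline{\zeta_{i-1}}\;c_i\;
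 \zeta_{i+1}\cdots\zeta_m ,\qquad\text{where } d\zeta_i=a\,c_i .
\end{equation}
It depends only on the classes of $a$ and the $c_i$ \cite[Section 2]{CFM}.

A product of either kind is \emph{defined} if it is non-empty, and it \emph{vanishes} if
it contains zero. The following standard fact lets us compute in any model.

\begin{theorem}[{\cite[Theorem 1.5]{May}, \cite[Section 2]{CFM}}]\label{thm:invariance}
The isomorphism in cohomology induced by a quasi-isomorphism of DGAs maps each Massey
product, and each $a$-Massey product, onto the corresponding product of the image classes.
In particular, one is defined if and only if the other is.
\end{theorem}

\section{Higher order Massey products of Sasakian manifolds}\label{sec:sasakian}

A Riemannian manifold $(M,g)$ of dimension $2n+1$ is \emph{Sasakian} if the cone
$(M\times\RR^+,\,t^2g+dt^2)$ is K\"ahler. It then carries a contact form $\eta$ with Reeb
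field $\xi$; see \cite{BG}. The forms $\alpha$ with
$\iota_\xi\alpha=\iota_\xi d\alpha=0$ make up a subalgebra of $\Omega^*(M)$ stable under
$d$. Its cohomology $H_B^*(M)$ is the \emph{basic cohomology}, which is zero above degree
$2n$ and contains the class $[d\eta]_B\in H^2_B(M)$.

For any graded commutative algebra $A$ and any $\omega\in A^2$, consider the DGA
$$
 E(A,\omega)=A\otimes{\textstyle\bigwedge}(y)=A\oplus yA,\qquad |y|=1,\qquad
 d(\alpha+y\beta)=\omega\beta .
$$
The geometry enters through the next two results, as it does in \cite{BFMT}.

\begin{theorem}[\cite{Tievsky}; see also \cite{CDMY}]\label{thm:tievsky}
If $M$ is a compact Sasakian manifold, then $E(H_B^*(M),[d\eta]_B)$ is a model of $M$.
\end{theorem}

\begin{theorem}[\cite{EK}]\label{thm:lefschetz}
If $M$ is a compact Sasakian manifold of dimension $2n+1$, then multiplication by
$[d\eta]_B^k$ is an isomorphism $H_B^{n-k}(M)\to H_B^{n+k}(M)$ for $0\leq k\leq n$.
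\end{theorem}

\begin{theorem}\label{thm:main}
On a compact Sasakian manifold, every defined Massey product $\la a_1,\dots,a_m\ra$ with
$m\geq 4$ vanishes.
\end{theorem}

We first prove an algebraic statement about $E=E(A,\omega)$. Grade $E$ by powers of $y$:
put $E_0=A$, $E_1=yA$, and $E_p=0$ for all other integers $p$. Then
$$
 E_p\,E_q\subset E_{p+q},\qquad dE_p\subset E_{p-1}.
$$
Write $u^{(p)}$ for the component of $u$ in $E_p$, and say that $u$ has \emph{weight at
most $p$} if $u^{(r)}=0$ for all $r>p$. For every $u$ and $p$ we have
$(du)^{(p-1)}=d(u^{(p)})$. As for polynomials, leading terms multiply:
\begin{equation}\label{eqn:leading}
 (uv)^{(p+q)}=u^{(p)}v^{(q)}\quad
 \text{if $u$ and $v$ have weights at most $p$ and $q$.}
\end{equation}

\begin{proposition}\label{prop:leading}
Suppose that, for some integer $n$, the map $\omega\colon A^r\to A^{r+2}$ is injective for
$r\leq n-1$ and surjective for $r\geq n-1$. Then every defined Massey product
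$\la a_1,\dots,a_m\ra$ in $E(A,\omega)$ with $m\geq 4$ vanishes.
\end{proposition}

\begin{proof}
Let $(a_{i,j})$ be any defining system. Put $w_i=0$ if $|a_i|\leq n$ and $w_i=1$
otherwise, and set
$$
 w_{i,j}=w_i+\dots+w_j+(j-i),\qquad b_{i,j}=a_{i,j}^{(w_{i,j})}.
$$
Write $a_{i,i}=\alpha+y\beta$, so that $\omega\beta=0$. If $|a_i|\leq n$, injectivity
gives $\beta=0$. If $|a_i|>n$, surjectivity gives $\alpha=\omega\gamma=d(y\gamma)$ for
some $\gamma\in A$. So $b_{i,i}$ represents $a_i$, and $a_{i,i}$ has weight at most
$w_{i,i}$. For $i<j$ the element $a_{i,j}$ has weight at most $w_{i,j}$ too, simply
because $w_{i,j}\geq 1$.

Now take the components of \eqref{eqn:system} in $E_{w_{i,j}-1}$. Since
$w_{i,k}+w_{k+1,j}=w_{i,j}-1$, the rule \eqref{eqn:leading} gives
$$
 d\,b_{i,j}=\sum_{k=i}^{j-1}\overline{b_{i,k}}\,b_{k+1,j}.
$$
Thus $(b_{i,j})$ is a defining system for $a_1,\dots,a_m$. Its cocycle lies in
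$E_{w_{1,m}-1}$, and this space is zero because $w_{1,m}-1\geq m-2\geq 2$.
\end{proof}

\begin{remark}
The hypothesis on $\omega$ was used only for the entries $a_{i,i}$. For arbitrary $A$ and
$\omega$, the same proof applies whenever each $a_i$ has a representative in $E_{w_i}$ for
some $w_i\in\{0,1\}$. Indeed, $a_{i,i}$ differs from that representative by an exact
element, and exact elements lie in $E_0$. Hence $a_{i,i}$ has weight at most $w_i$, and
$b_{i,i}$ represents $a_i$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\dim M=2n+1$, and put $A=H_B^*(M)$ and $\omega=[d\eta]_B$. By Theorem
\ref{thm:lefschetz}, $\omega^{n-r}$ is injective on $A^r$ for $r<n$, and
$A^s=\omega^{s-n}A^{2n-s}$ for $s>n$ (both sides are zero if $s>2n$). Hence Proposition
\ref{prop:leading} applies to $E(A,\omega)$. Theorems \ref{thm:tievsky} and
\ref{thm:invariance} carry its conclusion over to $M$.
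\end{proof}

\begin{remark}
The proof also shows where triple products can survive. For $m=3$ the cocycle of
$(b_{i,j})$ lies in $E_{w_1+w_2+w_3+1}$. It is therefore zero unless all $w_i=0$. In that
case it lies in $yA$, which has no non-zero cocycle of degree at most $n$. So a defined
triple product on a compact Sasakian manifold of dimension $2n+1$ vanishes unless
$$
 \max(|a_1|,|a_2|,|a_3|)\leq n<|a_1|+|a_2|+|a_3|-1 .
$$
The non-zero product of three classes of degree $2$ on the $7$-manifold of
\cite[Theorem 3.2]{BFMT} lies in this range. It shows that the bound $m\geq 4$ is sharp.
\end{remark}

For $a$-Massey products, the Lefschetz hypothesis and the case distinction in
\cite[Proposition 4.7]{BFMT} are both unnecessary.

\begin{proposition}\label{prop:a-massey}
For arbitrary $A$ and $\omega$, every defined $a$-Massey product of order $m\geq 3$ in
$E(A,\omega)$ vanishes. The same therefore holds on every compact Sasakian manifold.
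\end{proposition}

\begin{proof}
Since $d$ is zero on $A$, we may replace each $\zeta_i$ in \eqref{eqn:a-massey} by its
component in $yA$ without changing $d\zeta_i$. Every summand then has $m-1\geq 2$ factors
in $yA$, so it is zero. The second assertion follows from Theorems \ref{thm:tievsky} and
\ref{thm:invariance}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} I. K. Babenko and I. A. Taimanov, Massey products in symplectic manifolds,
\emph{Sb. Math.} \textbf{191} (2000), 1107--1146.

\bibitem{BFMT} I. Biswas, M. Fern\'andez, V. Mu\~noz and A. Tralle, On formality of
Sasakian manifolds, \emph{J. Topol.} \textbf{9} (2016), 161--180; arXiv:1402.6861.

\bibitem{BG} C. P. Boyer and K. Galicki, \emph{Sasakian Geometry}, Oxford University
Press, 2008.

\bibitem{CDMY} B. Cappelletti-Montano, A. De Nicola, J. C. Marrero and I. Yudin, Almost
formality of quasi-Sasakian and Vaisman manifolds with applications to nilmanifolds,
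\emph{Israel J. Math.} \textbf{241} (2021), 37--87; arXiv:1712.09949.

\bibitem{CFM} G. R. Cavalcanti, M. Fern\'andez and V. Mu\~noz, Symplectic resolutions,
Lefschetz property and formality, \emph{Adv. Math.} \textbf{218} (2008), 576--599.

\bibitem{Cirici} J. Cirici, On the real homotopy type of compact complex surfaces,
arXiv:2601.01958.

\bibitem{CH} J. Cirici and G. Horel, \'Etale cohomology, purity and formality with torsion
coefficients, arXiv:1806.03006.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, Real homotopy theory
of K\"ahler manifolds, \emph{Invent. Math.} \textbf{29} (1975), 245--274.

\bibitem{EK} A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un
feuilletage riemannien et applications, \emph{Compositio Math.} \textbf{73} (1990),
57--106.

\bibitem{May} J. P. May, Matric Massey products, \emph{J. Algebra} \textbf{12} (1969),
533--568.

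\bibitem{Morgan} J. W. Morgan, The algebraic topology of smooth algebraic varieties,
\emph{Publ. Math. IH\'ES} \textbf{48} (1978), 137--204.

\bibitem{SW} J. Stelzig and S. O. Wilson, A $dd^c$-type condition beyond the K\"ahler
realm, arXiv:2208.01074.

\bibitem{Suciu} A. I. Suciu, Koszul modules, holonomy Lie algebras, and resonance of
groups and CDGAs, arXiv:2604.24986.

\bibitem{Tievsky} A. M. Tievsky, \emph{Analogues of K\"ahler geometry on Sasakian
manifolds}, Ph.D. thesis, Massachusetts Institute of Technology, 2008.

\bibitem{Zhou} J. Zhou, $A_\infty$-minimal model on differential graded algebras,
arXiv:1904.10143.

\end{thebibliography}

\end{document}
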